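# On the Bachelier–drawdown equation and the optimality of Azéma–Yor martingales: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carraro, El Karoui and Obłój showed that the drawdown equation is uniquely solved by an Azéma–Yor process, and that every max-continuous semimartingale obeying a drawdown constraint arises in this way. We derive both directions of this theorem, for a Borel constraint, from one stopping argument and one integration by parts. We also reprove their theorem on the convex-order optimality of Azéma–Yor martingales. Its comparison statement follows in a few lines from Doob's maximal inequality, and its uniqueness statement from the case of equality.

## 1. Introduction

The processes $U(\overline X)-U'(\overline X)(\overline X-X)$, where $\overline X$ is the running maximum of $X$, go back to Azéma and Yor [1, 2]. Carraro, El Karoui and Obłój [5] studied them for semimartingales with continuous running maximum. Their central result, [5, Theorem 3.4], identifies these processes with the solutions of the drawdown equation and with the processes that stay above a function of their own maximum. Their other principal result, [5, Theorem 5.5], concerns martingales whose maximum dominates a given law: the smallest terminal value in increasing convex order belongs to an Azéma–Yor martingale.

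The drawdown theorem extends work of Cvitanić and Karatzas [7] on linear constraints. Cherny and Obłój [6] apply it to portfolio choice. Kardaras, Obłój and Platen [11] argue directly for linear constraints and continuous paths, and Hirai [10] carries the approach of [5] over to Föllmer's pathwise calculus. The optimality theorem builds on Blackwell and Dubins [3], Kertz and Rösler [12], and El Karoui and Meziou [9].

We prove both theorems without using any result of [5]. Section 2 obtains the integral form of an Azéma–Yor process by stopping at a level, with no smooth approximation. Section 3 treats the equations. The proof in [5] goes through a composition law, handles existence and uniqueness separately in each direction, and twice invokes uniqueness for linear stochastic equations. We keep its change of variable $Z=M^V(Y)$, but write the equation in the symmetric form
$$X_-\,dZ=Z_-\,dX .$$
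One integration by parts shows that this means $Z=X$. The four assertions, and the equivalence with the Bachelier equation, are then read off together. Uniqueness also comes out in larger classes than in [5].

The saving is greatest in Section 4. The route in [5] passes through Fenchel duality for the average value at risk, the Blackwell–Dubins theorem, and the construction of an inverse to the Hardy–Littlewood transform. We replace all of this by one observation: Doob's inequality exhibits a straight line above the benchmark, and that line must also lie above its concave envelope.

Apart from this we use only textbook stochastic calculus [14, 15]. Two boundary cases in the statements of [5] need adjusting, as Remarks 3.4 and 4.3 show by example.

## 2. Azéma–Yor processes

We work under the usual conditions, with càdlàg processes and $X_{0-}=X_0$. Write $\overline X_t=\sup_{s\le t}X_s$, and call $X$ *max-continuous* when $\overline X$ is continuous. Put
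$$T^c_X=\inf\{t:X_t>c\},\qquad \tau^c_X=\inf\{t:\overline X_t\ge c\}.$$
If $X$ is max-continuous and $c\ge X_0$, then for $T=T^c_X$,
$$\overline X_t\le c\iff t\le T,\qquad\text{and}\qquad X_T=\overline X_T=c\ \text{ on }\{T<\infty\}.\tag{2.1}$$

Statements on a stochastic interval $[0,\rho)$ are meant locally: for some stopping times $\rho_n\uparrow\rho$, they hold for the processes frozen at their left limits from $\rho_n$ on. Freezing preserves semimartingales, max-continuity and the equations below. A positive process with positive left limits may therefore be assumed bounded away from zero, by freezing it at $\inf\{t:X_t\le1/n\}$.

### 2.1. Definition and integral form

**Definition 2.1.** Let $X$ be a max-continuous semimartingale with $X_0=a$, and let $U$ be a primitive of a locally bounded Borel function $u$ on $[a,b)$. Set
$$M^U_t(X)=U(\overline X_t)-u(\overline X_t)(\overline X_t-X_t),\qquad t<\tau^b_X .$$
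As in [5], for increasing $U$ we put $M^U_t(X)=U(b):=U(b-)$ once $\overline X_t\ge b$. The same rules apply at $t=\infty$ when $X_\infty$ exists.

The next lemma is a case of the balayage formula [1]. Its last part is due to Obłój and Yor [13]. Testing on stopping strategies is a classical device; see [15, Chapter VI] and, in discrete time, [8].

**Lemma 2.2.** *On $[0,\tau^b_X)$,*
$$M^U(X)=U(a)+\int_0^\cdot u(\overline X_s)\,dX_s .\tag{2.2}$$
*If $u\ge0$, the running maximum of $M^U(X)$ is $U(\overline X)$. If $u\ge 0$ and $X$ is a continuous local martingale, local integrability of $u$ suffices.*

*Proof.* After stopping at a level below $b$, we may take $u$ bounded. For $u=\mathbf 1_{[a,c]}$ and $U(x)=x\wedge c$, both sides of (2.2) equal $X_{t\wedge T^c_X}$, by (2.1). The identity is linear in $u$, and dominated convergence for stochastic integrals preserves it under bounded pointwise limits. The monotone class theorem gives (2.2).

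If $u\ge0$, then $M^U(X)\le U(\overline X)$, and $M^U(X)$ takes the value $U(c)$ at time $T^c_X$. Letting $c\uparrow\overline X_t$ identifies the maximum.

For the last part, stop $X$ at $T^c_X$ and apply (2.2) to $u\wedge n$. The integral is a continuous local martingale bounded above by $U(c)-U(a)$. By the Dambis–Dubins–Schwarz theorem, its total quadratic variation is stochastically smaller than the time a Brownian motion needs to exceed that level. This bound does not depend on $n$, so $\int u(\overline X)^2\,d\langle X\rangle<\infty$ a.s., and we may let $n\to\infty$. ∎

### 2.2. Increasing transformations

Let $v:[a^*,r)\to(0,\infty)$ be Borel, with $v$ and $1/v$ locally bounded. Put
$$V(y)=a+\int_{a^*}^y v(s)\,ds,\qquad b=V(r),\qquad U=V^{-1},\qquad u=1/v(U).$$
The substitution $x=V(y)$ shows that $U$ is a primitive of $u$. By Lemma 2.2, each of the relations $X=M^V(Y)$ and $Y=M^U(X)$ amounts to
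$$\overline X=V(\overline Y),\qquad \overline X-X=v(\overline Y)(\overline Y-Y).\tag{2.3}$$
They are therefore equivalent, on the interval ending at $\tau^b_X=\tau^r_Y$.

## 3. The Bachelier and drawdown equations

### 3.1. The Bachelier equation

**Theorem 3.1** ([5, Theorem 3.1]). *Let $X$ be a max-continuous semimartingale with $X_0=a$. Let $\varphi:[a^*,\infty)\to(0,\infty)$ be Borel, with $\varphi$ and $1/\varphi$ locally bounded, and take $v=1/\varphi$. Then*
$$dY=\varphi(\overline Y)\,dX,\qquad Y_0=a^*,\tag{3.1}$$
*has exactly one max-continuous solution up to explosion. It is $M^U(X)$, and its explosion time is $\tau_X^{V(\infty)}$. When $X$ is a continuous local martingale, local integrability of $1/\varphi$ suffices.*

*Proof.* As in [5], (2.2) shows that (3.1) says $M^V(Y)=X$, that is, $Y=M^U(X)$. This process is a semimartingale with continuous maximum $U(\overline X)$, which gives the explosion time. In the last case, $u$ and $v$ are locally integrable, and $M^U(X)$ and every solution are continuous local martingales. So Lemma 2.2 and (2.3) still apply. ∎

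### 3.2. The drawdown equation and its converse

Fix $a>0$ and $a^*<r\le\infty$. A *drawdown function* is a Borel function $w$ such that $y-w(y)$ is positive, locally bounded and locally bounded away from zero on $[a^*,r)$, with $w(y)=y$ for $y\ge r$. Monotonicity is not needed. Put
$$V(y)=a\exp\int_{a^*}^y\frac{ds}{s-w(s)},\qquad v(y)=\frac{V(y)}{y-w(y)},\tag{3.2}$$
with $b$ and $U$ as in Section 2.2. Define
$$\tau_0^X=\inf\{t:X_t\wedge X_{t-}\le0\},\qquad \zeta_w^Y=\inf\{t:Y_t\wedge Y_{t-}\le w(\overline Y_t)\}.$$
Thus $Y$ obeys the $w$-drawdown constraint on $[0,\zeta^Y_w)$.

**Theorem 3.2** ([5, Theorem 3.4]). *Consider the equation*
$$dY=\big(Y_--w(\overline Y)\big)\frac{dX}{X_-},\qquad X_0=a,\quad Y_0=a^*.\tag{3.3}$$

(a) *Let $X$ be a nonnegative max-continuous semimartingale with $X_0=a$, and let $\zeta=\tau_0^X\wedge\tau_X^b$. Then $Y=M^U(X)$ is the only max-continuous solution of (3.3) on $[0,\zeta)$. Moreover $\zeta_w^Y=\zeta$, and $Y_\zeta=w(\overline Y_\zeta)$ on $\{X_\zeta\in\{0,b\}\}$.*

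(b) *Let $Y$ be a max-continuous semimartingale with $Y_0=a^*$, and let $\zeta=\zeta^Y_w$. Then $X=M^V(Y)$ is the only semimartingale solving (3.3) on $[0,\zeta)$. It is max-continuous, and $\zeta=\tau^X_0\wedge\tau_X^b$.*

**Remark 3.3.** Both solutions are nonanticipating functions of the given path, hence strong. Competing solutions need not obey the constraint in (a), nor be max-continuous in (b).

**Remark 3.4.** In [5], $\tau^b_X$ is defined through $X$ rather than $\overline X$. The two definitions differ only if $X$ jumps down at the moment $\overline X$ reaches $b$, and in that case ours is needed. Take $a=a^*=1$, $r=2$ and $w=0$ on $[1,2)$, so that $b=2$. Let $X_t=1+t$ for $t<1$ and $X_t=1$ afterwards. The constraint fails at time $1$, although $X$ never equals $0$ or $2$.

*Proof of Theorem 3.2.* Let $Y$ be a max-continuous semimartingale started at $a^*$, and put $Z=M^V(Y)$. On $[0,\tau^r_Y)$ we have
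$$Z=v(\overline Y)\big(Y-w(\overline Y)\big),\qquad dZ=v(\overline Y)\,dY,\qquad Z_-=v(\overline Y)\big(Y_--w(\overline Y)\big).\tag{3.4}$$
The first identity follows from (3.2) and the second is (2.2). The third follows by subtracting $\Delta Z=v(\overline Y)\Delta Y$ from the first.

*Claim. Let $X$ be a semimartingale started at $a$. Suppose that on $[0,\rho)$, where $\rho\le\tau^r_Y$, one of $X$ and $Z$ is positive with positive left limits. Then (3.3) holds on $[0,\rho)$ if and only if $Z=X$ there.*

If $Z=X$, then (3.3) is immediate from (3.4). Conversely, multiplying (3.3) by $v(\overline Y)X_-$ gives
$$X_-\,dZ=Z_-\,dX .$$
This is symmetric in $X$ and $Z$, so we may suppose that $X$ is bounded away from zero, and use the familiar quotient argument. The semimartingale $Q=Z/X$ satisfies $dZ=Q_-\,dX$. Integration by parts in $Z=QX$ leaves
$$X_-\,dQ+d[Q,X]=0 .$$
Hence $Q$ has finite variation, so $d[Q,X]=\Delta X\,dQ$, and the display becomes $X\,dQ=0$. Thus $Q\equiv1$, which proves the claim.

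In (a), $X$ and $X_-$ are positive before $\zeta$. By the claim and (2.3), $M^U(X)$ is a solution, and any max-continuous solution $Y$ agrees with it before $\zeta\wedge\tau^r_Y$. Since $\overline Y=U(\overline X)$ there and $\overline X<b$ before $\zeta$, continuity gives $\tau^r_Y\ge\zeta$.

In (b), $\zeta\le\tau^r_Y$ because $w(r)=r$. By (3.4), $Z$ and $Z_-$ are positive before $\zeta$. The claim says that $Z$ is the only solution, and its maximum $V(\overline Y)$ is continuous.

In both cases $X=Z$ before $\theta:=\tau^b_X=\tau^r_Y$. For $t<\theta$, (3.4) shows that the constraint fails at $t$ exactly when $X_t\wedge X_{t-}\le0$. It also fails at a finite $\theta$, since $w(r)=r$. Hence $\zeta^Y_w=\tau_0^X\wedge\theta$.

Finally, in (a), if $\overline X_\zeta=b$ then $Y_\zeta=r=w(\overline Y_\zeta)$. If $\overline X_\zeta<b$ and $X_\zeta=0$, the first identity in (3.4) gives $Y_\zeta=w(\overline Y_\zeta)$. ∎

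**Corollary 3.5** ([5, Corollary 3.7]). *In the setting of (a), equation (3.3) is equivalent on $[0,\zeta)$ to (3.1) with $\varphi=1/v$.*

Indeed, each equation says that $M^V(Y)=X$.

**Remark 3.6.** For nondecreasing $w$, the value $r$ assigned by Definition 2.1 is the limit of $Y$ as $X\to b$. Bounding $w(s)$ by $w(y)$ in (3.2) gives $V(z)\ge v(y)(z-w(y))$ for $a^*\le z\le y<r$. By (3.4), $X_t>V(z)$ then forces $Y_t>z$.

## 4. Optimal properties of Azéma–Yor martingales

We say that $A$ dominates $B$ *stochastically* if $\mathbb P(A\ge y)\ge\mathbb P(B\ge y)$ for all $y$. Domination in *increasing convex order* is equivalent to $\mathbb E(A-K)^+\ge\mathbb E(B-K)^+$ for all $K$ [16, Theorem 3.A.1].

### 4.1. Doob's identity and Doob's inequality

Assume that
$$N\text{ is a nonnegative max-continuous local martingale},\qquad N_0=1,\quad N_\infty=0.\tag{4.1}$$
For $x\ge1$, the process $N$ stopped at $T^x_N$ is bounded and tends to $x\mathbf 1_{\{\overline N_\infty>x\}}$. This gives Doob's identity
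$$N_{t\wedge T^x_N}=x\,\mathbb P(\overline N_\infty>x\mid\mathcal F_t).\tag{4.2}$$
In particular, $\xi:=\overline N_\infty$ has density $x^{-2}$ on $(1,\infty)$, and $N=1$ as long as $\overline N=1$.

Let $P$ be a uniformly integrable martingale and $S=\overline P_\infty$. Doob's inequality $y\,\mathbb P(S\ge y)\le\mathbb E[P_\infty;S\ge y]$ gives, for all real $y$ and $K$,
$$(y-K)\,\mathbb P(S\ge y)\le\mathbb E[P_\infty-K;\,S\ge y]\le\mathbb E(P_\infty-K)^+ .\tag{4.3}$$
A pathwise form of (4.3), due to Brown, Hobson and Rogers [4], is used in [5], as is its equality case.

### 4.2. Optimality under a benchmark for the maximum

For a law $\nu$ on $\mathbb R$ and $x\ge1$, let
$$g_\nu(x)=\sup\{y:\nu[y,\infty)\ge1/x\}$$
be its tail quantile at $1/x$. This function is nondecreasing and right-continuous, $g_\nu(\xi)$ has law $\nu$, and $\nu[g_\nu(x),\infty)\ge1/x$.

Assume that $y\,\nu[y,\infty)\to0$ as $y\to\infty$, so that $g_\nu(x)/x\to0$. Let $U$ be the increasing concave envelope of $g_\nu$, that is, the infimum of the lines $K+Cx$ with $C\ge0$ that lie above $g_\nu$. Then $U$ is finite on $(1,\infty)$, right-continuous at $1$, and $U(x)/x\to0$.

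Let $u$ be the right derivative of $U$. The intercept $h(x)=U(x)-xu(x)$ is nondecreasing by concavity. Since $(U/x)'=-h/x^2$ a.e.,
$$\frac{U(x)}x=\int_x^\infty h(s)\frac{ds}{s^2},\qquad x>1.\tag{4.4}$$

Put $Y=M^U(N)$, with $Y=U(1)$ while $\overline N=1$. The value $u(1)$, which may be infinite, plays no role. As in Lemma 2.2, $\overline Y_\infty=U(\xi)$. Since $N\to0$, the process $\overline N$ is eventually constant, and so $Y_\infty=h(\xi)$.

For an integrable law $\mu$, set $U_\mu(x)=x\int_x^\infty g_\mu(s)s^{-2}\,ds$. The *Hardy–Littlewood transform* $\mu^{\rm HL}$ is the law of $U_\mu(\xi)$. We write $m$ for the mean of $\mu$, $r$ for the right endpoint of its support, and $b=1/\mu(\{r\})\in[1,\infty]$.

**Theorem 4.1** ([5, Theorem 5.5]).

(a) *The maximum $\overline Y_\infty$ dominates $\nu$ stochastically. If $P$ is any uniformly integrable martingale whose maximum dominates $\nu$ stochastically, then $P_\infty$ dominates $Y_\infty$ in increasing convex order.*

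(b) *Suppose also that $\nu=\mu^{\rm HL}$, that $P$ is max-continuous, and that $P_\infty$ has law $\mu$. Then $U=U_\mu$ and $P=M^U(N')$ for a nonnegative max-continuous local martingale $N'$ started at $1$. If $b=\infty$, then $N'$ satisfies (4.1). If $b<\infty$, then $N'$ is stopped at level $b$ and $N'_\infty\in\{0,b\}$.*

**Remark 4.2.** If the support of $\nu$ is bounded below, then $U(1)$ is finite and $Y$ is itself a uniformly integrable martingale. Indeed, by (4.2), given $\mathcal F_t$ the variable $\xi$ has density $N_ts^{-2}$ on $(\overline N_t,\infty)$ and its remaining mass at $\overline N_t$. Then (4.4) gives $\mathbb E[h(\xi)\mid\mathcal F_t]=Y_t$. Among competitors with mean $U(1)$, part (a) thus says that $Y_\infty$ is largest in concave order.

**Remark 4.3.** In [5], $N'$ is asserted to satisfy (4.1) also when $b<\infty$. Suppose that $\tau=\tau^b_{N'}$ is finite on $\{N'_\infty=b\}$. Then this can be arranged without changing $M^U(N')$: after $\tau$, multiply $N'$ by $\exp(B_t-B_\tau-(t-\tau)/2)$, where $B$ is an independent Brownian motion.

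Otherwise it is impossible, because under (4.1) the maximum of $M^U(N)$ is eventually constant. This case does occur. In a Brownian filtration take $P_t=\mathbb P(\int_0^\infty e^{-s}dB_s>0\mid\mathcal F_t)$. Here $\mu=\frac12(\delta_0+\delta_1)$ and $S$ has law $\mu^{\rm HL}$, but $P_t<1$ for all $t$ while $\mathbb P(S=1)=\frac12$.

*Proof of Theorem 4.1.* (a) First, $\overline Y_\infty=U(\xi)\ge g_\nu(\xi)$, and the right side has law $\nu$.

Next fix $K$ and put $C=\mathbb E(P_\infty-K)^+$. Since $\mathbb P(S\ge g_\nu(x))\ge1/x$, taking $y=g_\nu(x)$ in (4.3) gives $g_\nu(x)\le K+Cx$; this is trivial when $g_\nu(x)\le K$. Hence $U(x)\le K+Cx$. As $h$ is nondecreasing, (4.4) yields
$$\mathbb E(Y_\infty-K)^+=\sup_{x>1}\int_x^\infty\big(h(s)-K\big)\frac{ds}{s^2}=\sup_{x>1}\frac{U(x)-K}{x}\le C .$$

(b) If $b=1$, then $P$ is constant and $N'\equiv1$ will do, so assume $b>1$. For $x>1$, the right derivative of $U_\mu$ is
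$$\int_x^\infty\big(g_\mu(s)-g_\mu(x)\big)\frac{ds}{s^2}=\mathbb E\big(P_\infty-g_\mu(x)\big)^+ .\tag{4.5}$$
It is nonincreasing, and positive exactly for $x<b$. So $g_\nu=U_\mu=U$ and $h=g_\mu$, and $U$ is an increasing homeomorphism of $[1,b]$ onto $[m,r]$. Let $V$ be its inverse, and put $w=h(V)$, with $w(r)=r$. The function $w$ is nondecreasing. We have $S\ge m$ by domination, and $S\le r$ because $P_\infty\le r$.

For $1<x<b$, take $y=U(x)$ and $K=h(x)$ in (4.3). The left side is at least $xu(x)\cdot x^{-1}=u(x)$, and the right side equals $u(x)$ by (4.5). So equality holds throughout, which gives
$$\mathbb P\big(V(S)\ge x\big)=1/x,\qquad P_\infty\le h(x)\ \text{ a.s. on }\{V(S)<x\}.$$
By the first relation, $V(S)$ has the law of $\xi\wedge b$, so $w(S)$ has law $\mu$. By the second, with rational $x\downarrow V(S)$, we get $P_\infty\le w(S)$; on $\{S=r\}$ this is trivial. Ordered variables with the same law coincide, so $P_\infty=w(S)$.

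Since $S>m$ a.s., the time $T=T^m_P$ is finite. As $P_T\ge m=\mathbb EP_T$, optional stopping shows that $P=m$ on $[0,T]$. Moreover,
$$P_t=\mathbb E[w(S)\mid\mathcal F_t]\ge w(\overline P_t).\tag{4.6}$$

The function $V$ is convex, so its right derivative $v$ is locally bounded on $[m,r)$. On $(m,r)$ we have $v=1/u(V)>0$ and $V(y)=v(y)(y-w(y))$. Put $N'=M^V(P)$. By Lemma 2.2, it is a local martingale on $[0,\tau^r_P)$ with maximum $V(\overline P)$. It equals $1$ on $[0,T]$, and afterwards
$$N'=v(\overline P)\big(P-w(\overline P)\big)\ge0$$
by (4.6). Relation (2.3) gives $P=M^U(N')$ on this interval. On $\{S<r\}$ we have $P_\infty=w(S)<S$, so $\overline P$ is eventually constant and $N'_\infty=0$. If $b=\infty$, then $S<r$ a.s. and the proof is complete.

If $b<\infty$, then from $\tau^r_P$ on we have $N'=b$ by definition and $P=r$ by (4.6). So $P=M^U(N')$ at all times. For $m\le y<r$, the process $N'$ stopped at $T^y_P$ is a martingale with values in $[0,b]$ and terminal value $V(y)\mathbf 1_{\{S>y\}}$. Letting $y\uparrow r$ gives $N'_t=b\,\mathbb P(S=r\mid\mathcal F_t)$. Hence $N'$ is a martingale with $N'_\infty\in\{0,b\}$. ∎
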